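\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{utheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbb{S}}
\newcommand{\bp}{\mathbb{P}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Rank-constrained preservers via finite differences]
{Rank-constrained positivity preservers\\ via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillot, Khare, and Rajaratnam [Trans.~Amer.~Math.~Soc.~369, 2017]
determined the $C^k$ functions which, applied entrywise, send $n \times
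n$ positive semidefinite matrices of rank at most $l$ to matrices of rank
at most $k$, where $l \geq 2$ and $k \leq n-2$. Their proof passes
through a classification in rank one, and uses the Horn--Loewner theorem
to remove the smoothness assumption in some cases. We give a short,
self-contained proof which needs neither result, and in which no function
is differentiated or integrated. A Schur complement turns the rank
condition into a linear relation, finite differences show that the
function is a polynomial, and one comparison of coefficients gives both
the rank bound and the signs. The argument also weakens the hypotheses:
continuity replaces $C^k$, and no regularity at all is needed when
positivity is preserved.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}\label{Sintro}

By theorems of Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin}, a
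function on $(-1,1)$ preserves positive semidefiniteness entrywise in
every dimension exactly when it is a power series with nonnegative
coefficients. The problem in a fixed dimension is more delicate.
Necessary conditions go back to Horn and Loewner \cite{Horn}, while a
characterization for matrices with positive entries was obtained only
recently, by Bouthat and Guillot \cite{BG}. Motivated by covariance
matrices estimated from small samples, Guillot, Khare, and Rajaratnam
\cite{GKR} studied the fixed-dimension problem with bounds on the ranks
of a matrix and of its image. Their main theorem says that the preservers
are then polynomials, subject to one explicit inequality. The purpose of
this paper is to give a direct and elementary proof of that
theorem.\medskip

\noindent \textit{Notation.}
We keep the symbols of \cite{GKR}.

\begin{definition}
For $I \subset \R$, let $\br_n^k(I)$ consist of the symmetric $n \times
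n$ matrices of rank at most $k$ with entries in $I$, and let $\bp_n^k(I)$
consist of those that are positive semidefinite. We omit $I$ when $I =
\R$, and $k$ when $k = n$. A function $f : I \to \R$ acts on matrices by
$f[A] := (f(a_{ij}))$, and this action is denoted by $f[-]$.
\end{definition}

We write $x \cdot y$ and $|x|$ for the Euclidean inner product and norm,
and $I^\circ$ for the interior of $I$.

\begin{utheorem}[Higher rank, without smoothness]\label{Tmain}
Let $I$ be $[0,R)$ or $(-R,R)$, where $0 < R \leq \infty$, and let $f : I
\to \R$. Let $n,k,l$ be integers with $2 \leq l \leq n$ and $0 \leq k
\leq n-2$.
\begin{enumerate}
\item Assume that $f$ is continuous, or that $k=0$. Then $f[-] :
\bp_n^l(I) \to \br_n^k$ if and only if $f$ is a polynomial, $f(s) =
\sum_{i=0}^d a_i s^i$, with
\begin{equation}\label{Ebinom}
\sum_{i \,:\, a_i \neq 0} \binom{i+l-1}{l-1} \leq k.
\end{equation}

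\item For arbitrary $f$, we have $f[-] : \bp_n^l(I) \to \bp_n^k$ if and
only if $f$ is a polynomial satisfying \eqref{Ebinom} and all $a_i$ are
nonnegative.
\end{enumerate}
\end{utheorem}

Theorem \ref{Tmain} contains the main theorem of \cite{GKR}, namely
\cite[Theorem B]{GKR}. There, both equivalences are proved for $f \in
C^k(I)$, and this hypothesis is removed from the second one when $I =
[0,R)$ and either $k = 0$ or $k \leq n-3$. Part (2) removes it for both
intervals and all $k \leq n-2$. The first equivalence does need some
regularity, even when $I = [0,R)$ and $k \leq n-3$; see Remark
\ref{Rcont}.

The idea of the proof is to treat all of the matrices $f[A]$ at once, as
samples of the kernel $f(x \cdot y)$ on an open subset of $\R^l$. The
rank condition forces each function $x \mapsto f(x \cdot y)$ to be a
linear combination of at most $k$ fixed functions of the same form. Since
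$l \geq 2$, each of these is constant in some direction, so that one
finite difference eliminates it. What remains is a vanishing finite
difference of $f$ itself.

Section \ref{Sprev} describes the earlier proof, records the origins of
the tools used here, and extends a classical rank criterion from matrices
to kernels. Section \ref{Sproof} proves Theorem \ref{Tmain} and ends with
examples concerning its hypotheses.

\section{Previous results and an extension to kernels}\label{Sprev}

The proof in \cite{GKR} has four stages. The case $l=1$ is settled first,
by an induction which removes one Taylor term at a time and ends in a
multiplicative functional equation \cite[Section 3.1]{GKR}. That
classification is applied to the translates of $f$, together with Rolle's
theorem, to show that $f$ is a polynomial \cite[Theorem 4.5]{GKR}. Next,
\eqref{Ebinom} is obtained by composing $f$ with a polynomial having
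specially chosen exponents and invoking the case $l=1$ again
\cite[Section 5.1]{GKR}; the signs also come from that case. Finally,
smoothness is removed by a strengthened Horn--Loewner theorem
\cite[Theorem 4.1]{GKR}, which rests on the continuity of monotone
midconvex functions, mollification, Horn's determinant argument
\cite{Horn}, and a theorem of Boas and Widder \cite{BW}. None of these
four stages is used below.

The closest other result known to us is due to Atzmon and Pinkus
\cite{AP}. They classified the measurable functions on $\R$ that send all
real matrices of rank at most $l$, of every size and shape, to matrices
of rank at most $k$. For $l \geq 2$ these are again polynomials, and this
proof too goes through the case $l=1$. The two settings are compared in
the survey \cite{BGKP}.

The individual tools in our argument are classical; the contribution is
to combine them into a proof that bypasses rank one. Eliminating
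\emph{ridge functions} $g(x \cdot u)$ by directional differences or
derivatives is a standard device, familiar from the Darmois--Skitovich
theorem and from approximation theory \cite{DS,Pinkus}. The recognition
of polynomials by their finite differences goes back to Fr\'echet
\cite{Frechet}. Proposition \ref{Ppos} starts from the well-known
monotonicity of $2 \times 2$ preservers \cite{Vasudeva}, and then adapts
the usual proof that a positive semidefinite kernel inherits continuity
from the diagonal. A related $3 \times 3$ limit appears in the proof of
\cite[Theorem 2.3]{GKR}. Reading off the rank of a polynomial kernel from
its coefficient matrix is also standard (see e.g.~\cite{AltP}), and the
easy ``if'' direction of Theorem \ref{Tmain} uses the same multinomial
expansion as \cite{GKR}. We prove everything that we need.

Our starting point is the classical fact that a symmetric matrix has rank
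at most $k$ as soon as its principal submatrices of order at most $k+2$
do (compare \cite[Lemmas 3.1 and 5.3]{GKR}). Its proof applies to
kernels, and yields a formula.

\begin{lemma}\label{Lkernel}
Let $X$ be a set, and let $K : X \times X \to \R$ be symmetric. Suppose
that $(K(x_i,x_j))_{i,j=1}^m$ has rank at most $k$ for all $m \leq k+2$
and all $x_1, \dots, x_m \in X$. Then there are $0 \leq r \leq k$ and
$u_1, \dots, u_r \in X$ such that $M := (K(u_i,u_j))_{i,j=1}^r$ is
invertible and, for all $x,y \in X$,
\begin{equation}\label{Efactor}
K(x,y) = v(x)^T M^{-1} v(y), \qquad \text{where } v(x) :=
(K(x,u_i))_{i=1}^r.
\end{equation}
\end{lemma}

For $r=0$, the conventions are that $\det M = 1$ and that \eqref{Efactor}
reads $K \equiv 0$.

\begin{proof}
Choose $u_1, \dots, u_r$ with $M$ invertible and with $r \leq k+2$ as
large as possible. By hypothesis, $r \leq k$. Hence adjoining one point
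$x$, or two points $x,y$, produces a singular matrix. Put $S(x,y) :=
K(x,y) - v(x)^T M^{-1} v(y)$. The Schur complements of $M$ in these two
matrices are singular, that is,
\[
S(x,x) = 0, \qquad S(x,x) S(y,y) - S(x,y)^2 = 0.
\]
Thus $S \equiv 0$.
\end{proof}

\section{Preservers under rank constraints:\\ The finite difference
argument}\label{Sproof}

Throughout this section, $I$ is as in Theorem \ref{Tmain}, $f : I \to
\R$, and $l \geq 2$. Define the nonempty open set
\[
X := \begin{cases}
\{ x \in \R^l : |x|^2 < R \} & \text{if } I = (-R,R),\\
\{ x \in (0,\infty)^l : |x|^2 < R \} & \text{if } I = [0,R).
\end{cases}
\]
By the Cauchy--Schwarz inequality, $x \cdot y \in I^\circ$ for all $x,y
\in X$.

\subsection{Three steps: differences, positivity, and coefficients}

We will apply Lemma \ref{Lkernel} to $K(x,y) = f(x \cdot y)$, and then
proceed as follows.
\begin{enumerate}
\item[(S1)] Taking differences in \eqref{Efactor} shows that $f$ agrees
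with a polynomial on a dense set.
\item[(S2)] Either continuity or positivity extends this agreement to all
of $I$.
\item[(S3)] Comparing coefficients in \eqref{Efactor} gives
\eqref{Ebinom} and the signs of the $a_i$.
\end{enumerate}

Step (S1) requires no regularity of $f$.

\begin{proposition}\label{Pdiff}
Let $u_1, \dots, u_r \in X$. Suppose that for each $y \in X$ there are
scalars $b_1(y), \dots, b_r(y)$ with
\begin{equation}\label{Eridge}
f(x \cdot y) = \sum_{i=1}^r b_i(y) f(x \cdot u_i) \qquad (x \in X).
\end{equation}
Then $f$ agrees with a polynomial at all dyadic rationals in $I^\circ$.
\end{proposition}

\begin{proof}
Fix a compact interval $J \subset I^\circ$ of positive length. The
vectors $y \in X$ with $|y|^2 > \max_{s \in J} |s|$ form a nonempty open
set. Since $l \geq 2$, we can fix such a $y$ which is not a multiple of
any $u_i$, and then choose $z_1, \dots, z_r \in \R^l$ with
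\[
z_i \cdot u_i = 0, \qquad z_i \cdot y = 1.
\]
For a function $g$ of one or several variables, write $\Delta_z g(x) :=
g(x+z) - g(x)$. These operators commute. For $h > 0$, the operator
$\Delta_{h z_i}$ annihilates $x \mapsto f(x \cdot u_i)$, and sends any
function of the form $x \mapsto g(x \cdot y)$ to $x \mapsto (\Delta_h
g)(x \cdot y)$. Applying $\Delta_{h z_1} \cdots \Delta_{h z_r}$ to
\eqref{Eridge} at $x_s := s y / |y|^2$ therefore gives
\begin{equation}\label{Efrechet}
\Delta_h^r f(s) = 0 \qquad (s \in J, \ 0 < h \leq h_0).
\end{equation}
Here $h_0 > 0$ is chosen so that all the points $x_s + h \sum_{i \in T}
z_i$, with $T \subset \{ 1, \dots, r \}$, lie in $X$. This is possible
because $\{ x_s : s \in J \}$ is a compact subset of the open set $X$:
indeed $|x_s| < |y|$, and $s > 0$ if $I = [0,R)$.

A sequence with vanishing $r$th differences is given by a polynomial of
degree less than $r$ (the zero polynomial if $r=0$). So by
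\eqref{Efrechet}, $f$ agrees with such a polynomial on the grid $J \cap
2^{-j} \Z$ whenever $2^{-j} \leq h_0$. These grids are nested and
eventually have more than $r$ points, so the polynomial is the same for
all large $j$. It is also independent of $J$, since any two such
intervals lie in a third.
\end{proof}

Step (S2) is immediate when $f$ is continuous. When $f$ preserves
positivity, three vectors in the plane suffice.

\begin{proposition}\label{Ppos}
Suppose $f[-] : \bp_3^2(I) \to \bp_3$, and $f$ agrees with a continuous
function $p : I \to \R$ on a dense subset $E$ of $I$. Then $f = p$ on
$I$.
\end{proposition}

\begin{proof}
For $0 < s < t < R$, applying $f$ to $\left( \begin{smallmatrix} t & s \\
s & t \end{smallmatrix} \right)$, padded with a zero row and column,
shows that $f(s) \leq f(t)$. Thus $f$ is nondecreasing on $(0,R)$.
Approaching each point from both sides through $E$, we get $f = p$ on
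$(0,R)$.

Now let $s \in I$ with $s \leq 0$. Write $s = t \cos\theta$, where $|s| <
t < R$ and $\pi/2 \leq \theta < \pi$. For $0 < \epsilon < \pi/2$, the
plane vectors of length $\sqrt{t}$ at angles $0, \epsilon, \theta$ have
Gram matrix
\[
A_\epsilon := t \begin{pmatrix}
1 & \cos\epsilon & \cos\theta\\
\cos\epsilon & 1 & \cos(\theta - \epsilon)\\
\cos\theta & \cos(\theta - \epsilon) & 1
\end{pmatrix} \in \bp_3^2(I).
\]
(If $I = [0,R)$, then $\theta = \pi/2$, so the entries are nonnegative.)
Since $t \cos(\theta - \epsilon)$ is continuous and strictly increasing
in $\epsilon$, it lies in $E$ along some sequence $\epsilon \to 0^+$.
Along this sequence, the positive semidefinite matrices $f[A_\epsilon]$
converge to
\[
B := \begin{pmatrix}
p(t) & p(t) & f(s)\\
p(t) & p(t) & p(s)\\
f(s) & p(s) & p(t)
\end{pmatrix},
\]
so $B \in \bp_3$. The vector $w := (1,-1,0)^T$ satisfies $w^T B w = 0$,
whence $Bw = 0$. The last coordinate of this equation is $f(s) = p(s)$.
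\end{proof}

\subsection{Proof of the main theorem}

It remains to assemble these results and carry out (S3).

\begin{proof}[Proof of Theorem \ref{Tmain}]
Every $s \in I$ is an entry of a matrix in $\bp_n^1(I)$, namely $\left(
\begin{smallmatrix} |s| & s \\ s & |s| \end{smallmatrix} \right)$ padded
with zeros. So if $k=0$, each condition in the theorem says that $f
\equiv 0$. From now on let $k \geq 1$, so that $n \geq 3$.

We first restate the conditions on a polynomial $f(s) = \sum_{i=0}^d a_i
s^i$. Let $\mu(x)$ be the column vector of all monomials $x^\alpha =
x_1^{\alpha_1} \cdots x_l^{\alpha_l}$ of degree $|\alpha| := \alpha_1 +
\dots + \alpha_l \leq d$. By the multinomial theorem,
\begin{equation}\label{Ediag}
f(x \cdot y) = \mu(x)^T D \mu(y), \qquad D := \operatorname{diag} \left(
\frac{|\alpha|!}{\alpha_1! \cdots \alpha_l!} \, a_{|\alpha|}
\right)_{|\alpha| \leq d}.
\end{equation}
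There are $\binom{i+l-1}{l-1}$ monomials of degree $i$. Hence
\eqref{Ebinom} says that $\rk D \leq k$, and the $a_i$ are nonnegative
exactly when $D$ is positive semidefinite.\medskip

\noindent \textit{Sufficiency.}
Each $A \in \bp_n^l(I)$ is the Gram matrix of some vectors $y_1, \dots,
y_n \in \R^l$. By \eqref{Ediag}, $f[A] = U^T D U$, where $U$ has columns
$\mu(y_1), \dots, \mu(y_n)$. So $\rk f[A] \leq \rk D$, and $f[A]$ is
positive semidefinite if $D$ is.\medskip

\noindent \textit{Necessity.}
We treat both parts together. Padding with zeros shows that the
hypothesis on $f[-]$ passes to matrices of every order $m \leq n$. The
Gram matrix of $m$ points of $X$ lies in $\bp_m^l(I)$, and $k+2 \leq n$.
Therefore Lemma \ref{Lkernel} applies to $K(x,y) = f(x \cdot y)$; let
$r$, $u_i$, $M$, and $v$ be as in that lemma.

Equation \eqref{Efactor} has the form \eqref{Eridge}, with $b_i(y)$ the
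$i$th entry of $M^{-1} v(y)$. By Proposition \ref{Pdiff}, $f$ agrees with
a polynomial $\sum_{i=0}^d a_i s^i$ on a dense subset of $I$. The two
then agree on all of $I$: by continuity in part (1), and by Proposition
\ref{Ppos} in part (2), since $n \geq 3$ and $l \geq 2$.

The entries $f(x \cdot u_i)$ of $v(x)$ are now polynomials in $x$ of
degree at most $d$, so $v(x) = W \mu(x)$ for a constant matrix $W$.
Comparing the coefficients of $x^\alpha y^\beta$ in \eqref{Efactor} and
\eqref{Ediag}, both of which hold on the open set $X \times X$, we obtain
\[
D = W^T M^{-1} W.
\]
Hence $\rk D \leq r \leq k$. In part (2), the invertible matrix $M =
f[(u_i \cdot u_j)]$ is positive semidefinite by hypothesis, and therefore
so are $M^{-1}$ and $D$.
\end{proof}

\subsection{The role of the hypotheses}

The following remarks are not needed for the proof.

\begin{remark}\label{Rcont}
Continuity cannot simply be dropped from Theorem \ref{Tmain}(1). Take $I
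= [0,R)$ and $l=2$, and let $f$ be the indicator function of $(0,R)$. A
matrix $A \in \bp_n^2(I)$ is the Gram matrix of vectors in a closed
quadrant of the plane, and two nonzero such vectors are orthogonal only
when they lie on the two boundary rays. So $f[A]$ has at most three
distinct nonzero rows, and $f[-] : \bp_n^2(I) \to \br_n^3$ for every $n$,
although $f$ is not a polynomial. In particular, the clause $k \leq n-3$
in \cite[Theorem B]{GKR} can only refer to maps into $\bp_n^k$, which is
how it is announced and proved in that paper.
\end{remark}

\begin{remark}
The bounds $l \geq 2$ and $k \leq n-2$ cannot be omitted either. For
$l=1$, every power $|s|^\gamma$ with $\gamma > 0$ sends $\bp_n^1(I)$ to
$\bp_n^1$. For $k = n-1$, it is shown in \cite[Section 5.3]{GKR} that if
$R < \infty$, then every function vanishing on $[-R/2,R)$ sends
$\bp_3^2((-R,R))$ to $\br_3^2$.
\end{remark}

\begin{thebibliography}{99}

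\bibitem{AltP}
J.~M. Altschuler and P.~A. Parrilo,
\emph{Kernel approximation on algebraic varieties},
arXiv:2106.02755, 2021.

\bibitem{AP}
A.~Atzmon and A.~Pinkus,
\emph{Rank restricting functions},
Linear Algebra Appl. \textbf{372} (2003), 305--323.

\bibitem{BGKP}
A.~Belton, D.~Guillot, A.~Khare, and M.~Putinar,
\emph{A panorama of positivity},
arXiv:1812.05482, 2018.

\bibitem{BW}
R.~P. Boas, Jr. and D.~V. Widder,
\emph{Functions with positive differences},
Duke Math. J. \textbf{7} (1940), 496--503.

\bibitem{BG}
L.~Bouthat and D.~Guillot,
\emph{A finite-order characterization of entrywise positivity
preservers},
arXiv:2608.15904, 2026.

\bibitem{DS}
P.~Diaconis and M.~Shahshahani,
\emph{On nonlinear functions of linear combinations},
SIAM J. Sci. Statist. Comput. \textbf{5} (1984), 175--191.

\bibitem{Frechet}
M.~Fr\'echet,
\emph{Une d\'efinition fonctionnelle des polyn\^omes},
Nouv. Ann. Math. (4) \textbf{9} (1909), 145--162.

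\bibitem{GKR}
D.~Guillot, A.~Khare, and B.~Rajaratnam,
\emph{Preserving positivity for rank-constrained matrices},
Trans. Amer. Math. Soc. \textbf{369} (2017), 6105--6145.
Statements are cited from the revised version, arXiv:1406.0042.

\bibitem{Horn}
R.~A. Horn,
\emph{The theory of infinitely divisible matrices and kernels},
Trans. Amer. Math. Soc. \textbf{136} (1969), 269--286.

\bibitem{Pinkus}
A.~Pinkus,
\emph{Ridge functions},
Cambridge University Press, Cambridge, 2015.

\bibitem{Rudin}
W.~Rudin,
\emph{Positive definite sequences and absolutely monotonic functions},
Duke Math. J. \textbf{26} (1959), 617--622.

\bibitem{Schoenberg}
I.~J. Schoenberg,
\emph{Positive definite functions on spheres},
Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem{Vasudeva}
H.~L. Vasudeva,
\emph{Positive definite matrices and absolutely monotonic functions},
Indian J. Pure Appl. Math. \textbf{10} (1979), 854--858.

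\end{thebibliography}

\end{document}
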